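# Contractive projections on Lebesgue–Bochner spaces: a vector-valued Douglas–Andô theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper describes the contractive projections on $L^p(\mu;X)$, $1<p<\infty$, for every real or complex Banach space $X$ with the Radon–Nikodým property. Each is a fibrewise contractive projection followed by a direct sum of conditional expectations on normed modules, with an additional Hilbertian summand when $p=2$. We first prove, in an arbitrary Banach space, that the compression of an $L^p$-projection to a 1-complemented subspace has a spectral resolution by $L^p$-projections. It follows that every 1-complemented subspace of an $\ell_p$-sum is isometric to an $\ell_p$-sum of 1-complemented subspaces of the summands. We then prove the structure theorem and derive an explicit formula of Andô's type. Finally, for $1<p,q<\infty$, we show that every 1-complemented subspace of a real space $L^p(L^q)$ is isometric to a band in such a space.

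**Keywords.** Contractive projections; Lebesgue–Bochner spaces; $L^p$-projections; Random normed modules; Conditional expectations; Mixed-norm spaces

**Contents**

1. Introduction, preliminaries and the main theorem
2. Compressions of $L^p$-projections
3. The structure of a contractive projection
4. Explicit formulas and mixed-norm spaces
5. Some remarks on the hypotheses

## 1. Introduction, preliminaries and the main theorem

### 1.0. Introduction

Douglas [7] and Andô [2] proved that a contractive projection on $L^p(\mu)$, $p\ne2$, is a weighted conditional expectation, apart from an extra term when $p=1$. Arbitrary measures are treated in [5]. The corresponding problem for $L^p(\mu;X)$ has remained open, even for finite-dimensional $X$; see the surveys [8, 17] and the introduction of [15].

The early results impose extra conditions on the projection. The closest results without such conditions concern special spaces.

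- Raynaud [18] solved the problem when $X$ is a Hilbert space.
- Randrianantoanina [16] treated complex spaces with a 1-unconditional basis, including $\ell_p(\ell_q)$. Her method uses hermitian operators and does not apply to real spaces.
- Lemmens, Randrianantoanina and van Gaans [15] treated real $\ell_p(X)$ when $X$ has a 1-unconditional basis and a $C^2$ norm whose second derivative detects disjointness. They settled $\ell_p(\ell_q)$ for $p,q\ne2$.

Like [15], we use second derivatives of the norm. We apply them to mollified norms, so no smoothness, basis or order structure is needed. The result reduces the problem for $L^p(\mu;X)$ to the problem for $X$ itself, which is the case of a one-point measure space.

Section 2 proves a spectral theorem for compressions and applies it to $\ell_p$-sums. Section 3 proves the main theorem. Section 4 gives an explicit formula and the application to $L^p(L^q)$. Section 5 discusses the hypotheses.

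### 1.1. $L^p$-projections and the hull of a subspace

Throughout, $1\le p<\infty$, and the scalar field $K$ is $\mathbb R$ or $\mathbb C$. A subspace is *1-complemented* if it is the range of a contractive projection. We write RNP for the Radon–Nikodým property.

A projection $E$ on a Banach space $Z$ is an *$L^p$-projection* if
$$\|z\|^p=\|Ez\|^p+\|z-Ez\|^p\qquad(z\in Z).$$
Commuting $L^p$-projections generate a Boolean algebra of $L^p$-projections. A monotone net in such an algebra converges strongly to an $L^p$-projection, since $\|E'z-Ez\|^p=\|E'z\|^p-\|Ez\|^p$ for $E\le E'$. See [3].

We fix a Banach space $Z$, a Boolean algebra $\mathfrak A$ of $L^p$-projections on $Z$ containing $I$, and a contractive projection $Q$ of $Z$ onto $Y$. When $Z=L^p(\mu;X)$, the algebra $\mathfrak A$ consists of the multiplications by indicators, and $|f|$ denotes the function $\|f(\cdot)\|_X$.

A *partition* $\pi$ is a finite disjoint subset of $\mathfrak A$ with sum $I$. Put
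$$T_E=QE|_Y,\qquad Y_E=\overline{EY},\qquad M_\pi=\sum_{E\in\pi}Y_E,\qquad M=\overline{\bigcup_\pi M_\pi}.$$
We call $M$ the *hull* of $Y$, and define the hull of any other subspace in the same way. In $L^p(\mu;X)$ it is the norm closure of the countable concatenation hull in the sense of Guo [10].

### 1.2. Normed modules and conditional expectations

An *$L^p$-normed module* over a probability space $(S,\mathcal B,\lambda)$ is a Banach space $N$ that is an $L^\infty(\mathcal B)$-module and carries a *random norm* $|\cdot|:N\to L^p_+(\mathcal B)$ satisfying
$$|x+y|\le|x|+|y|,\qquad |gx|=|g|\,|x|,\qquad \|x\|=\big\||x|\big\|_p .$$
These are the $L^p$-spaces of complete random normed modules [10, 12]. The name is from [9].

Suppose $\lambda$ is defined on a larger $\sigma$-algebra $\mathcal G$. Consider finite sums $\sum1_{G_i}y_i$, where the $G_i\in\mathcal G$ are disjoint and $y_i\in N$, and give them the random norm $\sum1_{G_i}|y_i|$. Their Hausdorff completion $N_{\mathcal G}$ is an $L^p$-normed module over $\mathcal G$ containing $N$. It is a pullback module in the sense of [9].

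For $\mathcal B\subset\mathcal G'\subset\mathcal G$, put $\mathbb E(gy\mid\mathcal G')=\mathbb E(g\mid\mathcal G')y$ for $y\in N$. The triangle inequality gives
$$|\mathbb E(x\mid\mathcal G')|\le\mathbb E(|x|\mid\mathcal G')\tag{1.1}$$
on finite sums. So we obtain a contractive projection of $N_{\mathcal G}$ onto $N_{\mathcal G'}$.

The following facts hold for $x=gy$ by the scalar theory, and in general by density:

- the tower rule;
- factors in $L^\infty(\mathcal G')$ or in $N_{\mathcal G'}$ can be taken out of $\mathbb E(\cdot\mid\mathcal G')$;
- $\mathbb E(x\mid\mathcal G_n)$ converges in norm whenever $\mathcal G_n$ increases.

For $N=L^p(\mathcal B;X)$ these are the usual conditional expectations.

**Definition 1.1.** A projection is *of expectation type* if it is isometrically equivalent to an $\ell_p$-direct sum of projections $\mathbb E(\cdot\mid\mathcal B):N_{\mathcal G}\to N$. When $p=2$, we allow one further summand, an orthogonal projection on a Hilbert space.

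### 1.3. The main theorem

**Theorem 1.2.** *Let $\mu$ be any measure, $X$ any Banach space, $Q$ a contractive projection on $L^p(\mu;X)$, and $M$ the hull of its range.*

1. *The restriction $Q|_M$ is of expectation type.*
2. *If $p>1$ and $X$ has the RNP, then $Q=(Q|_M)P$ for a unique contractive projection $P$ onto $M$ that commutes with all multiplications by indicators.*

Conversely, a contractive projection followed by a projection of expectation type on its range is clearly a contractive projection. So the description is complete under the hypotheses of (2).

Suppose that $\mu$ is finite and $X$ is separable. Then $P$ acts fibrewise:
$$(Pf)(\omega)=P_\omega f(\omega),\tag{1.2}$$
where $(P_\omega)$ is a strongly measurable field of contractive projections on $X$. Indeed, a contraction commuting with indicators satisfies $|Pf|\le|f|$. One defines $P_\omega$ by applying $P$ to the constant functions with values in a countable dense rational subspace of $X$.

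## 2. Compressions of $L^p$-projections

Fix $E\in\mathfrak A$ and write $T=T_E$. This section has three results.

**Theorem 2.1.** *The polynomial calculus of $T$ extends to an algebra homomorphism $g\mapsto g(T)$ on the bounded real Borel functions on $[0,1]$. There are finite Borel measures $m_y$, $y\in Y$, such that*
$$\|g(T)y\|^p=\int|g|^p\,dm_y,\qquad \|Ey\|^p=\int t\,dm_y(t)=\|T^{1/p}y\|^p.\tag{2.1}$$

Consequently each $1_C(T)$ is an $L^p$-projection on $Y$, and each $g(T)$ is a norm limit of linear combinations of these projections. Also $m_{g(T)y}=|g|^pm_y$.

**Theorem 2.2.**

1. *The map $Ey\mapsto T^{1/p}y$ extends to an isometry of $Y_E$ onto $1_{(0,1]}(T)Y$, and $Q$ is injective on $Y_E$.*
2. *There is a contractive projection $P_E$ of $EZ$ onto $Y_E$. If $p>1$, it can be chosen so that, for $z\in EZ$,*
$$QP_Ez=Qz,\qquad \int t^{1-p}\,dm_{Qz}(t)\le\|z\|^p,\tag{2.2}$$
*where $0^{1-p}=\infty$.*

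**Corollary 2.3.** *Let $(X_i)$ be any family of Banach spaces. Every 1-complemented subspace of $(\bigoplus X_i)_p$ is isometric to $(\bigoplus Y_i)_p$ for some 1-complemented subspaces $Y_i\subset X_i$.*

### 2.1. Convex potentials

On $Y$, regarded as a real space, define the continuous convex functions
$$\varphi(y)=\|y\|^p,\qquad\psi(y)=\|Ey\|^p,\qquad\chi(y)=\|y-Ey\|^p.$$
Thus $\varphi=\psi+\chi$. A prime denotes the one-sided directional derivative. Put
$$D_y=\{h\in Y:\varphi'(y;-h)=-\varphi'(y;h)\}.$$
We use three standard facts.

(a) $D_y$ is a real subspace on which $\varphi'(y;\cdot)$ is linear.

(b) If $h\in D_y$, then $x\mapsto\varphi'(x;h)$ is continuous at $y$.

(c) For all $y,h$, we have $h\in D_{y+th}$ for all but countably many $t$.

Here (a) follows from sublinearity, and (c) from convexity on a line. For (b), note that $\varphi'(\cdot\,;h)$ and $\varphi'(\cdot\,;-h)$ are upper semicontinuous, and that their sum is nonnegative and vanishes at $y$.

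**Lemma 2.4.** *For all $y,h\in Y$,*
$$\psi'(y;h)=\varphi'(y;Th).\tag{2.3}$$
*Moreover $TD_y\subset D_y$.*

**Proof.** For $t>0$,
$$\varphi(y+tTh)=\|Q(y+tEh)\|^p\le\|y+tEh\|^p=\psi(y+th)+\chi(y).$$
Hence $\varphi'(y;Th)\le\psi'(y;h)$. Likewise $\varphi'(y;h-Th)\le\chi'(y;h)$. By sublinearity,
$$\varphi'(y;h)\le\varphi'(y;Th)+\varphi'(y;h-Th)\le\psi'(y;h)+\chi'(y;h)=\varphi'(y;h).$$
So equality holds throughout, which proves (2.3).

If $h\in D_y$, the nonnegative numbers $\psi'(y;h)+\psi'(y;-h)$ and $\chi'(y;h)+\chi'(y;-h)$ have sum zero. Both therefore vanish, and (2.3) gives $Th\in D_y$. $\square$

For a real polynomial $r$, define
$$\varphi_r(y)=\int_0^1\varphi'(sy;r(T)y)\,ds .$$
By (a), (c) and Lemma 2.4, this is linear in $r$. Each $\varphi_r$ is even and vanishes at $0$. The polynomials $1$ and $t$ give $\varphi$ and $\psi$.

**Lemma 2.5.** *For all $y,h\in Y$,*
$$\varphi_r(y+h)-\varphi_r(y)=\int_0^1\varphi'(y+sh;r(T)h)\,ds.\tag{2.4}$$
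*If $r\ge0$ on $[0,1]$, then $\varphi_r$ is convex.*

**Proof.** Let $L$ be the real span of $y$ and $h$. Let $G=L+TL+\dots+T^nL$, where $n$ exceeds the degrees of all polynomials used below. Let $\varphi^\varepsilon,\psi^\varepsilon$ be the convolutions of $\varphi|_G,\psi|_G$ with a smooth probability density supported in the $\varepsilon$-ball of $G$. By (2.3) and dominated convergence,
$$\partial_u\psi^\varepsilon=\partial_{Tu}\varphi^\varepsilon\qquad\text{whenever }u,Tu\in G.\tag{2.5}$$

Let $b_x$ be the Hessian of $\varphi^\varepsilon$ at $x$. Both $\psi^\varepsilon$ and $\varphi^\varepsilon-\psi^\varepsilon$ are convex. Differentiating (2.5) therefore gives
$$b_x(Tu,v)=b_x(u,Tv),\qquad0\le b_x(Tu,u)\le b_x(u,u)\tag{2.6}$$
whenever $u,v,Tu,Tv\in G$.

Repeated use of (2.6) gives $b_x(r(T)u,v)=b_x(u,r(T)v)$ for $u,v\in L$. Thus the smooth 1-form $u\mapsto\partial_{r(T)u}\varphi^\varepsilon(x)$ on $L$ is closed. Its integral along $[0,y+h]$ is the sum of its integrals along $[0,y]$ and $[y,y+h]$.

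On a segment with direction $k$, we have $r(T)k\in D_x$ at all but countably many points $x$. At those points (b) gives $\partial_{r(T)k}\varphi^\varepsilon(x)\to\varphi'(x;r(T)k)$. The convergence is bounded because $\varphi$ is Lipschitz on bounded sets. Letting $\varepsilon\to0$ proves (2.4).

Now let $r\ge0$ on $[0,1]$. By the Markov–Lukács theorem, $r$ is a sum of squares of polynomials multiplied by $1$, $t$, $1-t$ or $t(1-t)$. Since $1=t+(1-t)$ and $t(1-t)=t(1-t)^2+(1-t)t^2$, it is a finite sum of polynomials $t\,a(t)^2$ and $(1-t)a(t)^2$.

By (2.6), $b_x(r(T)h,h)\ge0$. So $s\mapsto\partial_{r(T)h}\varphi^\varepsilon(y+sh)$ is nondecreasing. Hence $s\mapsto\varphi'(y+sh;r(T)h)$ is nondecreasing off a countable set. By (2.4), $\varphi_r$ is convex on $[y,y+h]$. $\square$

**Lemma 2.6.** *If $0\le r\le1$ on $[0,1]$, then for all $y,z\in Y$,*
$$\|r(T)z+(I-r(T))y\|^p\le\varphi_r(z)+\varphi_{1-r}(y).$$

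**Proof.** The functions $\varphi_r$ and $\varphi_{1-r}$ are convex, even and zero at $0$, so they are nonnegative. Their sum is $\varphi$. Hence they are locally bounded, and therefore continuous.

Put $R=r(T)$, $h=z-y$ and $w=y+Rh$. Then $z=w+(I-R)h$ and $y=w-Rh$.

Suppose first that $h\in D_w$. By (2.4), (b) and Lemma 2.4, $\varphi_r'(w;u)=\varphi'(w;Ru)$ for $u\in D_w$, and similarly for $1-r$. Convexity gives
$$\varphi_r(z)\ge\varphi_r(w)+\varphi'(w;R(I-R)h),$$
$$\varphi_{1-r}(y)\ge\varphi_{1-r}(w)-\varphi'(w;R(I-R)h).$$
Adding these proves the assertion.

In general, replace $y,z$ by $y+sh,z+sh$. This leaves $h$ unchanged and replaces $w$ by $w+sh$. By (c), we may let $s\to0$ through values for which the first case applies. $\square$

### 2.2. The functional calculus

**Proof of Theorem 2.1.** For fixed $y$, the functional $r\mapsto\varphi_r(y)$ is nonnegative on polynomials that are nonnegative on $[0,1]$. So it is integration against a measure $m_y$ of mass $\|y\|^p$, and $\int t\,dm_y=\|Ey\|^p$. Lemma 2.6 reads
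$$\|g(T)z+(I-g(T))y\|^p\le\int g\,dm_z+\int(1-g)\,dm_y\qquad(0\le g\le1),\tag{2.7}$$
so far for polynomials $g$.

Taking $y=0$ gives $\|g(T)\|\le1$. Hence $\|r(T)\|\le3\sup_{[0,1]}|r|$ for every polynomial $r$. Both the calculus and (2.7) therefore extend to continuous functions. Applying (2.7) to positive and negative parts gives
$$\|g(T)y\|\le2c^{1-1/p}\Big(\int|g|\,dm_y\Big)^{1/p}\qquad\text{if }|g|\le c.\tag{2.8}$$

For a bounded Borel function $g$, choose uniformly bounded continuous $g_n\to g$ in $L^1(m_y)$, and put $g(T)y=\lim g_n(T)y$. By (2.8) the limit exists and does not depend on the choice. One sequence $(g_n)$ can serve any finite set of vectors. Hence $g(T)$ is linear, and (2.7) and (2.8) persist.

The identity $(fg)(T)=f(T)g(T)$ for continuous $f$ follows by approximating $g$. For Borel $f$ it follows by approximating $f$ in $L^1(m_y+m_{g(T)y})$.

Thus $F=1_C(T)$ is a projection. For $w\in Y$, (2.7) gives
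$$\|Fw\|^p\le m_w(C),\qquad\|w-Fw\|^p\le m_w([0,1]\setminus C).$$
With $g=1_C$, $z=Fw$ and $y=w-Fw$, it also gives $\|w\|^p\le\|Fw\|^p+\|w-Fw\|^p$. Since $m_w$ has mass $\|w\|^p$, all three inequalities are equalities. So $F$ is an $L^p$-projection and $\|Fw\|^p=m_w(C)$. This proves (2.1) for simple $g$, and uniform approximation proves it in general. $\square$

### 2.3. Projections onto the pieces of a range

**Proof of Theorem 2.2.** (1) By (2.1), the map extends to an isometry $U$ onto $\overline{T^{1/p}Y}=1_{(0,1]}(T)Y$. On $Y_E$ we have $Q=T^{1-1/p}U$. By (2.1) again, $T^{1-1/p}$ is injective on the range of $U$.

(2) Let $z\in EZ$ and $v=Qz$. For $y\in Y$ we have $Q(z+(I-E)y)=v+(I-T)y$. Hence
$$\|v+(I-T)y\|^p\le\|z\|^p+\int(1-t)\,dm_y .$$
Take $y=g(T)v$ with $g(t)=\min(n,1/t)$. Then
$$\int\Big[\big(1+(1-t)g\big)^p-(1-t)g^p\Big]dm_v\le\|z\|^p .$$
The integrand is nonnegative because $tg\le1$. It equals $t^{1-p}$ for $t\ge1/n$, and $(1+n)^p-n^p$ at $t=0$. Letting $n\to\infty$ gives $\int_{(0,1]}t^{1-p}dm_v\le\|z\|^p$. If $p>1$, it also gives $m_v(\{0\})=0$.

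Put $g_n=t^{-1}1_{[1/n,1]}$. By (2.1), $\|Ef(T)v\|^p=\int t|f|^pdm_v$ for bounded Borel $f$. So the limit
$$P_Ez=\lim_nEg_n(T)Qz$$
exists in $Y_E$ and has norm at most $\|z\|$.

If $z=Ey$, then $P_Ez=\lim E1_{[1/n,1]}(T)y=Ey$. Thus $P_E$ is a contractive projection onto $Y_E$. Finally $QP_Ez=1_{(0,1]}(T)v$, which equals $v$ when $p>1$. $\square$

**Proof of Corollary 2.3.** Let $Y$ be the subspace and let $E_i$ be the coordinate projections. Consider families $(B_i)_{i\in J}$ of mutually annihilating $L^p$-projections on $Y$, indexed by subsets $J$ of the index set, with two properties:

- each $B_iY$ is isometric to a 1-complemented subspace of $X_i$, possibly zero;
- $E_i$ vanishes on $Y'=(I-\sum_{j\in J}B_j)Y$ for every $i\in J$.

Zorn's lemma gives a maximal family. Its remainder $Y'$ is 1-complemented in the whole space.

Suppose $i\notin J$, and apply Theorems 2.1 and 2.2 to $Y'$ and $E_i$. They split $Y'$ as the $\ell_p$-sum of two spaces. The first is isometric to the 1-complemented subspace $\overline{E_iY'}$ of $X_i$, and $E_i$ vanishes on the second. This extends the family, a contradiction. So $J$ is the whole index set and $Y'=0$. $\square$

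## 3. The structure of a contractive projection

We prove two results in the setting of Subsection 1.1.

**Theorem 3.1.** *The projection $Q|_M$ is of expectation type. The equivalence can be chosen so that every $E\in\mathfrak A$ acts on each module summand as multiplication by an indicator.*

**Theorem 3.2.** *If $p>1$ and $Y$ has the RNP, there is a unique contractive projection $P$ of $Z$ onto $M$ that commutes with $\mathfrak A$ and satisfies $QP=Q$.*

They imply Theorem 1.2, because $L^p(\mu;X)$ and its closed subspaces have the RNP when $X$ has it and $1<p<\infty$ [6]. Here $\mu$ may be arbitrary, since the RNP is separably determined.

### 3.1. Commutativity

For $p\ne2$, the next lemma is Behrends' theorem that $L^p$-projections commute; see [3]. We include a proof that also covers $p=2$. Its algebraic step is Harrison's argument that the centre of a cubic form is commutative [11].

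**Lemma 3.3.** *There is an $L^p$-projection $\Pi$ on $Y$, commuting with every $L^p$-projection on $Y$, such that $\Pi Y$ is a Hilbert space and any two $L^p$-projections commute on $\ker\Pi$. If $p\ne2$, one can take $\Pi=0$.*

**Proof.** Write $\Delta_af(y)=f(y+a)-f(y)$, and let
$$H=\{u\in Y:\Delta_a\Delta_b\Delta_{tu}\varphi=0\text{ for all }a,b\in Y,\ t\in\mathbb R\}.$$
This is a closed real subspace.

Let $F_1,F_2$ be $L^p$-projections on $Y$, and let $y,a,b,v\in Y$. Mollify $\varphi$ on a finite-dimensional real subspace containing these vectors and their images under all words of length at most two in $F_1,F_2$. Let $c$ be the third derivative of $\varphi^\varepsilon$ at any point.

Apply (2.5) with $Z=Y$, $Q=I$ and $E=F_i$. It shows that $F_i$ can be moved from one argument of $c$ to another. Therefore
$$c(F_1F_2v,a,b)=c(F_2v,F_1a,b)=c(v,F_1a,F_2b)=c(F_1v,a,F_2b)=c(F_2F_1v,a,b).$$
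Integrating three times and letting $\varepsilon\to0$ gives $(F_1F_2-F_2F_1)v\in H$.

For $u\in H$, the continuous function $\Delta_u\varphi$ is affine. So
$$\varphi(y+u)=\varphi(y)+\varphi(u)+2\beta(y,u)\tag{3.1}$$
with $\beta(\cdot,u)$ real-linear. Taking $y=-u/2$ gives $\beta(u,u)=\varphi(u)$. Taking $y=u$ then gives $2^p\varphi(u)=4\varphi(u)$. Hence $H=0$ if $p\ne2$.

Let $p=2$. Applying (3.1) twice shows that $\beta(y,\cdot)$ is additive. It is also continuous. Thus $\beta$ is bilinear on $Y\times H$, and on $H\times H$ it is an inner product inducing the norm.

By the Riesz theorem there is a unique $\Pi y\in H$ with $\beta(y-\Pi y,\cdot)=0$. By (3.1), $\Pi$ is an $L^2$-projection. Every surjective real-linear isometry preserves $H$ and $\beta$, so it commutes with $\Pi$. This applies to $2F-I$ for each $L^2$-projection $F$, and to multiplication by $i$ in the complex case. Finally, $F_1F_2-F_2F_1$ maps $\ker\Pi$ into $H\cap\ker\Pi=0$. $\square$

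Only the stated properties of $\Pi$ will be used. So we take $\Pi=0$ whenever all $L^p$-projections on $Y$ commute.

### 3.2. The projection on the hull

Let $\mathfrak B$ be the set of $L^p$-projections $B$ on $Y$ with $B\Pi=0$. It is a complete Boolean algebra with unit $I-\Pi$. Its members and $\Pi$ commute with all $L^p$-projections on $Y$. By Theorem 2.1 they commute with every $g(T_E)$.

For $e\in\ker\Pi$, let $B_e$ be the least $B\in\mathfrak B$ with $Be=e$.

**Lemma 3.4.** *Let $e\in\ker\Pi$ be a unit vector. Then $N=B_eY$ is an $L^p$-normed module over a probability space $(S',\mathcal B,\nu)$, with $|e|=1$. The measure algebra of this space is $\{B\in\mathfrak B:B\le B_e\}$, with $\nu(B)=\|Be\|^p$.*

*Moreover, there are functions $0\le t_E\le1$ on $S'$, finitely additive in $E\in\mathfrak A$, such that $t_I=1$ and*
$$T_Ey=t_Ey,\qquad\|Ey\|^p=\int t_E|y|^p\,d\nu\qquad(y\in N).\tag{3.2}$$

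**Proof.** The function $\nu$ is strictly positive and countably additive on the stated algebra. Extend it to the Baire sets of the Stone space $S'$. Every Baire set then agrees almost everywhere with a clopen set. The action of the projections extends, through simple functions, to an action of $L^\infty(\nu)$ on $N$.

For $y\in N$, let $|y|^p$ be the density of $B\mapsto\|By\|^p$. Then $|e|=1$. The identity $|gy|=|g||y|$ holds for simple $g$, hence for all bounded $g$.

Suppose the triangle inequality failed. Then for some constants $a,b$ the set $B=\{|x|\le a,\ |y|\le b,\ |x+y|>a+b\}$ would have positive measure. This contradicts $\|B(x+y)\|\le\|Bx\|+\|By\|$.

The projections $1_C(T_E)$ act on $N$ as multiplications by indicators. By uniform approximation, $T_E$ acts as multiplication by a function $0\le t_E\le1$, and $T_E^{1/p}$ acts as multiplication by $t_E^{1/p}$. Now (2.1) gives (3.2). Additivity follows from that of $E\mapsto T_E$. $\square$

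**Proof of Theorem 3.1.** Choose a maximal family of unit vectors $e_j\in\ker\Pi$ for which the projections $B_j=B_{e_j}$ are disjoint. Then $\Pi+\sum B_j=I$.

Let $\pi$ be a partition and let $y_E\in Y$ for $E\in\pi$. Since $\Pi$ and the $B_j$ commute with $T_E^{1/p}$, (2.1) gives
$$\Big\|\sum_{E\in\pi}Ey_E\Big\|^p=\sum_{E\in\pi}\|T_E^{1/p}y_E\|^p=\Big\|\sum_{E\in\pi}E\Pi y_E\Big\|^p+\sum_j\Big\|\sum_{E\in\pi}EB_jy_E\Big\|^p.\tag{3.3}$$
Hence $M$ is the $\ell_p$-sum of the hulls of $\Pi Y$ and of the spaces $B_jY$. The projections onto these summands commute with $\mathfrak A$ and with $Q$, and they preserve each $M_\pi$.

If $p=2$, the first equality in (3.3) shows that the hull of $\Pi Y$ satisfies the parallelogram law. A contractive projection on it is orthogonal.

Now fix $N=B_jY$ and apply Lemma 3.4. Let $S$ be the Stone space of $\mathfrak A$. The formula
$$\lambda(E\times B)=\int_Bt_E\,d\nu$$
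defines a finitely additive probability on the clopen subsets of $S\times S'$. By compactness it extends to a measure on the $\sigma$-algebra $\mathcal G$ they generate. Regard $\mathcal B$ as a sub-$\sigma$-algebra of $\mathcal G$. Then $\mathbb E(1_{E\times S'}\mid\mathcal B)=t_E$.

By (3.2), the map
$$\sum_{E\in\pi}Ey_E\longmapsto\sum_{E\in\pi}1_{E\times S'}\,y_E$$
extends to an isometry of the hull of $N$ into $N_{\mathcal G}$. It carries $Q$ to $\mathbb E(\cdot\mid\mathcal B)$. Its range contains every $1_{E\times B}y=1_{E\times S'}(By)$, so it is onto. $\square$

### 3.3. The projection onto the hull

**Proof of Theorem 3.2.** Put $P_\pi=\sum_{E\in\pi}P_EE$. By Theorem 2.2, this is a contractive projection onto $M_\pi$, and
$$QEP_{\pi'}=QE\qquad\text{if }E\in\pi\text{ and }\pi'\text{ refines }\pi.\tag{3.4}$$
Theorem 2.2(1) also gives the following uniqueness property.

(U) An element $x\in M_\pi$ is determined by the vectors $QEx$, $E\in\pi$.

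Suppose the net $(P_\pi)$ converges strongly. Its limit $P$ is then a contractive projection onto $M$ that commutes with $\mathfrak A$ and satisfies $QP=Q$. If $P'$ is another such projection, then $x=(P-P')z$ satisfies $QEx=0$ for all $E$. By (3.4) and (U), $P_\pi x=0$ for all $\pi$, so $x=Px=0$.

It remains to prove convergence. By completeness, it suffices to show that $x_n=P_{\pi_n}z$ converges for every refining sequence $(\pi_n)$. This sequence is bounded, and
$$x_n\in M_{\pi_n},\qquad QEx_{n+1}=QEx_n\quad(E\in\pi_n).\tag{3.5}$$
Its components in the decomposition (3.3) have the same properties.

In the Hilbertian summand, $E$ and $Q$ are orthogonal projections. So (3.5) makes $x_{n+1}-x_n$ orthogonal to $Ey$ for all $E\in\pi_n$ and $y\in\Pi Y$. The component is thus a bounded sequence with orthogonal increments, and it converges.

Only countably many indices $j$ occur in the other components. Merge them by taking a unit vector $e=\sum c_je_j$ with all $c_j\ne0$. We may therefore assume that all $x_n$ lie in the hull of one module $N=B_eY$ as in Lemma 3.4.

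*Step 1: a martingale model.* Give $S'\times[0,1]$ the product $\sigma$-algebra $\mathcal G$ and the product of $\nu$ with Lebesgue measure. Then $N_{\mathcal G}=L^p([0,1];N)$, since $N$-valued simple functions on $[0,1]$ are dense in both spaces and have the same norm in both. Under this identification, $\mathbb E(\cdot\mid\mathcal B)$ is the Bochner integral.

For each $s\in S'$, cut $[0,1]$ into consecutive intervals of lengths $t_E(s)$, $E\in\pi_1$, in a fixed order. Subdivide them according to $\pi_2$, and continue. This gives nested measurable partitions $\{G_E:E\in\pi_n\}$ of $S'\times[0,1]$ with $\mathbb E(1_{G_E}\mid\mathcal B)=t_E$. Let $\mathcal G_n$ be generated by $\mathcal B$ and the $n$th partition.

By (3.2), the rule $Ey\mapsto1_{G_E}y$ defines compatible isometries of $\sum_{E\in\pi_n}\overline{EN}$ onto $N_{\mathcal G_n}$. They carry $QE$ to $\mathbb E(1_{G_E}\,\cdot\mid\mathcal B)$. Let $f_n$ be the image of $x_n$. By (3.5) and (U), $f_n=\mathbb E(f_{n+1}\mid\mathcal G_n)$.

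By (1.1), $(|f_n|)$ is an $L^p$-bounded submartingale. Doob's inequality gives $f^*=\sup_n|f_n|\in L^p$.

*Step 2: the limit.* For $g\in L^\infty(\mathcal G)$, put $g_n=\mathbb E(g\mid\mathcal G_n)$ and $\Lambda_ng=\mathbb E(gf_n\mid\mathcal B)$. For $m\ge n$ we have $\Lambda_ng=\mathbb E(g_nf_m\mid\mathcal B)$. Therefore
$$\|\Lambda_mg-\Lambda_ng\|\le\|(g_m-g_n)f^*\|_p\longrightarrow0 .$$
The limit $\Lambda:L^\infty(\mathcal G)\to N$ is $L^\infty(\mathcal B)$-linear, and $|\Lambda g|\le\mathbb E(|g|f^*\mid\mathcal B)$.

For Borel $C\subset[0,1]$, Minkowski's inequality gives
$$\|\Lambda1_{S'\times C}\|\le\int_Ck(u)\,du,\qquad k(u)=\|f^*(\cdot,u)\|_{L^p(\nu)},$$
and $k\in L^p[0,1]$. Since $N$ has the RNP, the measure $C\mapsto\Lambda1_{S'\times C}$ has a density $f$ with $\|f(u)\|\le k(u)$. Thus $f\in N_{\mathcal G}$.

The identity $\Lambda g=\mathbb E(gf\mid\mathcal B)$ holds for indicators of rectangles. By the monotone class theorem it holds for all indicators. For $g=1_{G_E}$ with $E\in\pi_n$, we also have $\Lambda g=\mathbb E(gf_n\mid\mathcal B)$. By (U), $f_n=\mathbb E(f\mid\mathcal G_n)$. Hence $(f_n)$ converges, and so does $(x_n)$. $\square$

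## 4. Explicit formulas and mixed-norm spaces

### 4.1. Formulas of Andô's type

Let $Z=L^p(\Omega,\mathcal F,\mu;X)$ with $1<p<\infty$. The auxiliary measure spaces of Theorem 3.1 are not needed under the following condition.

$(H_p)$ No 1-complemented subspace of $X$ is isometric to the two-dimensional space $\ell_p^2$.

For a weight $w\ge0$, we put $w^{-1}=0$ on $\{w=0\}$.

**Theorem 4.1.** *Let $\mu$ be $\sigma$-finite, let $X$ satisfy $(H_p)$, and let $Q\ne0$. If $p=2$, assume also that the $L^2$-projections on $Y$ commute.*

*Then there are a probability $\lambda=w^p\mu$, a $\sigma$-algebra $\mathcal B\subset\mathcal F$, and an $L^\infty(\mathcal B)$-linear projection $Q_0$ on $L^p(\lambda;X)$ such that $Qf=wQ_0(w^{-1}f)$. For every $f$, the function $|Q_0f|$ is $\mathcal B$-measurable, and*
$$|Q_0f|\le\mathbb E_\lambda(|f|\mid\mathcal B).\tag{4.1}$$

**Theorem 4.2.** *Let $p\ne2$, let $\mu$ be a $\sigma$-finite measure on a standard Borel space, and let $X$ be a separable space with the RNP that satisfies $(H_p)$. A nonzero operator $Q$ on $L^p(\mu;X)$ is a contractive projection if and only if*
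$$Qf=w\,V\,\mathbb E_\lambda(w^{-1}Wf\mid\mathcal B).$$
*Here $\lambda=w^p\mu$ is a probability, $\mathcal B\subset\mathcal F$ is a $\sigma$-algebra, and $V,W$ are strongly measurable fields of contractions on $X$ such that $VWV=V$ and $WV$ is strongly $\mathcal B$-measurable.*

For $X=K$ this is Andô's theorem, and for Hilbert spaces it corresponds to Raynaud's description [18]. Condition $(H_p)$ enters through the next lemma.

**Lemma 4.3.** *Assume $(H_p)$. If $B\in\mathfrak B$, $y_1\in BY$ and $y_2\in(I-B)Y$, then $|y_1||y_2|=0$ almost everywhere.*

**Proof.** Since $B$ commutes with each $T_E^{1/p}$, (2.1) gives
$$\|1_A(ay_1+by_2)\|^p=|a|^p\|1_Ay_1\|^p+|b|^p\|1_Ay_2\|^p$$
for every $A\in\mathcal F$. Hence, almost everywhere and for all scalars $a,b$,
$$|ay_1+by_2|^p=|a|^p|y_1|^p+|b|^p|y_2|^p .$$

Suppose the lemma fails. Choose a set $A$ of finite positive measure on which both $|y_i|$ are bounded and bounded away from zero. On $A$ put $u_i=y_i/|y_i|$. Then $u_1(\omega),u_2(\omega)$ is isometrically the unit vector basis of $\ell_p^2$ for almost every $\omega\in A$.

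The span of $y_1,y_2$ is 1-complemented in $Y$, by the Hahn–Banach theorem applied in each summand. So it is 1-complemented in $Z$, and Theorem 3.2 applies to it. Over $A$, its hull is $\{au_1+bu_2:a,b\in L^p(A)\}$. We thus obtain a contraction
$$R:L^p(A;X)\to L^p(A;\ell_p^2)$$
that commutes with indicators and sends $u_i$ to the $i$th unit vector $\delta_i$. In particular $|Rf|\le|f|$.

Apply a lifting of $L^\infty(A)$ to the two coordinates of $Rx$, for constant functions $x\in X$. This defines linear contractions $R_\omega:X\to\ell_p^2$. The equality $(Rf)(\omega)=R_\omega f(\omega)$ holds almost everywhere for simple $f$, and hence for every $f$.

So $R_\omega u_i(\omega)=\delta_i$ for almost every $\omega\in A$. The span of $u_1(\omega),u_2(\omega)$ is then a 1-complemented copy of $\ell_p^2$, contrary to $(H_p)$. $\square$

**Proof of Theorem 4.1.** Here $\Pi=0$. By Lemma 4.3, the vectors $e_j$ of Subsection 3.2 have disjoint supports, so there are countably many. Merging them gives a unit vector $e$ with $B_e=I$. Apply Lemma 3.4 with $N=Y$, and write $t_A$ for the function associated with multiplication by $1_A$. Put $w=\|e(\cdot)\|_X$.

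For $A=\{w=0\}$, (3.2) with $y=e$ gives $t_A=0$. Hence $1_AY=0$, and (2.2) gives $Q1_A=0$. After dividing by $w$, we may assume $w=1$ and $\mu=\lambda$.

For $B\in\mathfrak B$, Lemma 4.3 shows that the supports of $Be$ and $(I-B)e$ partition $\Omega$. It then shows that $B$ acts on $Y$ as multiplication by the indicator of the first set. So $(\mathfrak B,\nu)$ is the measure algebra of $(\mathcal B,\lambda)$, where
$$\mathcal B=\{A\in\mathcal F:1_AY\subset Y\}.$$

Applying (3.2) to $1_Ce$, $C\in\mathcal B$, gives $t_A=\mathbb E(1_A\mid\mathcal B)$. Let $\rho_y$ be the random norm of $y$ from Lemma 3.4, which is $\mathcal B$-measurable. Then
$$\int_A\|y(\omega)\|_X^p\,d\lambda=\int t_A\rho_y^p\,d\lambda=\int_A\rho_y^p\,d\lambda\qquad(A\in\mathcal F).$$
Hence $\|y(\cdot)\|_X=\rho_y$ is $\mathcal B$-measurable.

If $C\in\mathcal B$, then $1_CY$ is a closed subspace of $Y$. By (2.2), $Q$ maps $1_CZ$ into it. The same holds for the complement of $C$. So $Q$ commutes with $1_C$, and is therefore $L^\infty(\mathcal B)$-linear.

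Finally, let $|z|\le c1_A$. For the operator $T_{1_A}$, the measure $m_v$ is the image of $|v|^p\lambda$ under $t_A$. Applying (2.2) to $1_Cz$ gives
$$\int_Ct_A^{1-p}|Qz|^p\,d\lambda\le c^p\lambda(A\cap C)=c^p\int_Ct_A\,d\lambda\qquad(C\in\mathcal B).$$
Therefore $|Qz|\le ct_A$. Splitting a general $f$ over the sets $\{k\varepsilon\le|f|<(k+1)\varepsilon\}$ gives $|Qf|\le\mathbb E(|f|\mid\mathcal B)+\varepsilon$. This proves (4.1). $\square$

**Proof of Theorem 4.2.** An operator of the stated form is contractive. It is idempotent because $WV$ commutes with $\mathbb E_\lambda(\cdot\mid\mathcal B)$ and $VWV=V$.

For the converse, reduce to $w=1$ and $\mu=\lambda$ as in the preceding proof. Take $P$ from Theorem 3.2 and write it in the form (1.2).

Let $\{y_n\}$ be a countable dense subset of $Y$ that is a vector space over $\mathbb Q$, or over $\mathbb Q+i\mathbb Q$ in the complex case. Choose Borel representatives and put $M_\omega=\overline{\{y_n(\omega):n\ge1\}}$. There is a conull Borel set $\Omega_1$ on which evaluation is rationally linear on $\{y_n\}$ and $P_\omega$ is a contractive projection onto $M_\omega$.

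The map $\sigma(\omega)=(\|y_n(\omega)\|)_n$ is $\mathcal B$-measurable. By the Jankov–von Neumann theorem [14], $\sigma|_{\Omega_1}$ has a universally measurable section. Modifying it on a null set for the distribution of $\sigma$ gives a Borel map $s:\mathbb R^{\mathbb N}\to\Omega_1$. The map $\tau=s\circ\sigma$ is then $\mathcal B$-measurable, and $\sigma\circ\tau=\sigma$ almost everywhere.

For almost every $\omega$, the rule $y_n(\omega)\mapsto y_n(\tau\omega)$ therefore extends to a linear isometry $U_\omega$ of $M_\omega$ onto $M_{\tau\omega}$. Put
$$W_\omega=U_\omega P_\omega,\qquad V_\omega=U_\omega^{-1}P_{\tau\omega},$$
and set both equal to zero on the exceptional set. Then $W_\omega V_\omega=P_{\tau\omega}$ almost everywhere, and $VWV=V$.

These fields are strongly measurable. Indeed, $W_\omega x=\lim_ky_{n_k(\omega)}(\tau\omega)$, where $n_k(\omega)$ is the first $n$ with $\|y_n(\omega)-P_\omega x\|<1/k$. The argument for $V$ is the same.

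The contraction $R=V\mathbb E(W\,\cdot\mid\mathcal B)$ satisfies $RP=R$. Since $y_n\circ\tau$ is $\mathcal B$-measurable,
$$R(1_Ay_n)=t_AV(y_n\circ\tau)=t_Ay_n=Q(1_Ay_n).$$
Thus $R=Q$ on $M$, and $R=RP=QP=Q$. $\square$

### 4.2. Mixed-norm spaces

Here the scalars are real and $1<p,q<\infty$. Let $\mathcal C_{p,q}$ be the class of Banach spaces isometric to a band in some $L^p(\mu;L^q(\mu'))$. It is closed under $\ell_p$-sums, as one sees by taking disjoint unions of the measure spaces.

**Theorem 4.4.** *Every 1-complemented subspace of a member of $\mathcal C_{p,q}$ belongs to $\mathcal C_{p,q}$.*

**Corollary 4.5.** *The class $\mathcal C_{p,q}$ is axiomatizable in continuous logic in the language of Banach spaces.*

Henson and Raynaud [13] proved axiomatizability in the richer language of Banach lattices. In the language of Banach spaces, the case $q=2$ is in [18], and Raynaud [19] obtained further mixed-norm cases through disjointness-preserving isometries. We claim no novelty for Corollary 4.5 in those cases.

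We use two known results.

(A) [5, Theorem 4.1] A 1-complemented subspace of an $L^q$-space is isometric to an $L^q$-space. If $q\ne2$, it is carried onto a closed sublattice by a linear bijection of the ambient space that preserves the lattice modulus of every element.

(B) [12]; see also [13]. Let a Banach lattice be an $L^p$-normed module on which positive functions act positively. Suppose its random norm is monotone in the lattice modulus and satisfies $|x+y|^q=|x|^q+|y|^q$ for disjoint $x,y$. Then it is lattice isometric to a band in some $L^p(L^q)$. The class of such bands is closed under ultraproducts.

**Proof of Theorem 4.4.** Bands are 1-complemented, so we may assume that $Y$ is 1-complemented in $L^p(\mu;X)$ with $X=L^q(\mu')$. The case $q=p$ follows from (A). For $q=2$, Raynaud [18] proved that $Y$ is isometric to an $\ell_p$-sum of Hilbert-valued $L^p$-spaces, and such a sum lies in $\mathcal C_{p,2}$.

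Assume $q\notin\{2,p\}$. Then $X$ satisfies $(H_p)$ by (A), since $\ell_q^2$ and $\ell_p^2$ are not isometric.

By Subsection 3.2, $Y$ is the $\ell_p$-sum of $\Pi Y$ and the spaces $N=B_jY$. The summand $\Pi Y$ is zero unless $p=2$, and then it is some $\ell_2(J)\in\mathcal C_{2,q}$. It remains to treat each $N$.

By (3.2), the elements of $N$ vanish off the support of $e_j$, which is $\sigma$-finite. Also $N$ is 1-complemented, and its $L^p$-projections commute. By Theorem 4.1, we may assume that $N$ is the range of a projection $Q_0$ on $L^p(\lambda;X)$ with the properties listed there.

By (4.1), $Q_0$ maps $L^\infty(\lambda;X)$ onto $N_\infty=N\cap L^\infty(\lambda;X)$, which is dense in $N$. Again by (4.1), this restriction extends to a contractive projection on $L^q(\lambda;X)$. Its range $N_q$ satisfies $N_q\cap L^\infty(\lambda;X)=N_\infty$.

Now $L^q(\lambda;X)$ is an $L^q$-space. By (A), some modulus-preserving linear bijection $\theta$ maps $N_q$ onto a sublattice. Such a map preserves the random norm and commutes with band projections. Hence it maps $L^\infty(\lambda;X)$ onto itself and induces an isometry of $L^p(\lambda;X)$ commuting with indicators.

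It follows that $\theta N_\infty=\theta N_q\cap L^\infty(\lambda;X)$ is a sublattice. So is its $L^p$-closure $\theta N$. This closure is an $L^\infty(\mathcal B)$-submodule, and its random norm is $\mathcal B$-measurable. It inherits the remaining hypotheses of (B) from $L^p(\lambda;L^q)$. Thus $N\in\mathcal C_{p,q}$. $\square$

**Proof of Corollary 4.5.** A class is axiomatizable if it is closed under isometries, ultraproducts and ultraroots [4]. Ultraproducts are covered by (B).

Suppose an ultrapower $Y_{\mathcal U}$ lies in $\mathcal C_{p,q}$. Then $Y$ is reflexive, so taking weak limits along $\mathcal U$ is a contractive projection of $Y_{\mathcal U}$ onto $Y$. Theorem 4.4 gives $Y\in\mathcal C_{p,q}$. $\square$

## 5. Some remarks on the hypotheses

Theorem 2.1, Corollary 2.3 and Theorem 1.2(1) hold for all Banach spaces and all $1\le p<\infty$. The factorization in Theorem 1.2(2) can fail if either of its extra hypotheses is removed.

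For $p=1$, it fails for $Q(a,b)=(a+b,0)$ on the two-point space $\ell_1^2$. This is the phenomenon found by Douglas [7].

For $p>1$, take $\Omega=[0,1]$ and $X=L^1[0,1]\oplus_1K$, which lacks the RNP. Let $Q(f_1,f_2)$ be the constant function with value $(\int f_1\,d\mu+f_2,\,0)$, where the scalar function $f_2$ is read as an element of $L^1[0,1]$. This is a contractive projection, and the hull of its range is $L^p(\mu;L^1)$. If $P$ existed, $P(0,1)$ would be a Bochner density for the $L^1$-valued measure $A\mapsto1_A$. That measure has no density [6].

Finally, $(H_p)$ cannot be omitted from Theorem 4.1. On $L^p([0,1];\ell_p^2)$, $p\ne2$, consider $Q(f_1,f_2)=(f_1,\int f_2)$. Its range contains every $(1_A,0)$. The conclusion of Theorem 4.1 would force $w>0$ and $\mathcal B=\mathcal F$ up to null sets. Then $Q$ would commute with all indicators, which it does not. Projections of this kind are covered by Theorem 1.2.
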